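\documentclass[10pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newtheorem{claim}{Claim}
\newtheorem{question}{Question}
\numberwithin{equation}{section}
\newcommand{\restr}{{\upharpoonright}}
\newcommand{\ag}{\operatorname{ag}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\D}[1]{\mathcal{D}(\leq\mathbf{#1})}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{#1.}}

\begin{document}
\title{The two-quantifier theory of the typical lower cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Turing degrees below a sufficiently random degree have a first order theory which does not depend on the degree chosen, and the same holds for sufficiently generic degrees. We determine the $\forall\exists$ fragments of these two theories and show that both are decidable. The fragment for measure is strictly contained in that for category. The main step is to show that, for every finite lattice $L$, the non-zero elements of $L$ form a final segment of the degrees below a typical degree, with all meets preserved.
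\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
The 0-1 laws attach two complete first order theories to the Turing degrees. Let $\D{a}$ be the partial order of the degrees below $\mathbf a$. Each sentence has a constant truth value in $\D{a}$ on a set of degrees of measure 1, and a constant truth value on a comeager set. Barmpalias, Day and Lewis \cite{BDL} set out a programme of finding the properties of the typical degree in these two senses, and carried it out for a number of individual properties.

Both theories interpret true arithmetic \cite{GM,BDL}, so no algorithm decides either of them. We show that there are algorithms at the level of two quantifiers. At this level one can say that the top degree bounds a minimal degree, that it is a minimal cover or a strong minimal cover, or that it is the top of a diamond. One can also pose every problem about extending embeddings of finite partial orders.

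\subsection{The main theorem}
We use the language $\{\leq,0,1\}$.

\begin{defi}
Let $L$ be a finite lattice with $0\neq1$, and let $M$ be a finite partial order extending $L$, with the same least and greatest elements. Call the elements of $M-L$ new. We say that $M$ is admissible if, for each new $x$, the only element of $L$ below $x$ is $0$, and there is a least element $c(x)$ of $L$ above $x$. We say that $M$ is separated if, in addition, $c(x)=c(y)$ whenever $x$ and $y$ are new and comparable.
\end{defi}

\begin{thm}\label{main}
Let $\theta(\bar x,\bar y)$ be quantifier free, where $\bar x$ has length $m$ and $\bar y$ has length $n$.
\begin{enumerate}
\item[(a)] Let $\mathbf g$ be 2-generic. Then $\D{g}\models\forall\bar x\exists\bar y\,\theta$ if and only if, for every lattice $L$ with $2\leq|L|\leq2^m+1$ and every $\bar a\in L^m$, some admissible extension of $L$ with at most $n$ new elements satisfies $\exists\bar y\,\theta(\bar a,\bar y)$.
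\item[(b)] For almost every degree $\mathbf r$ the same holds for $\D{r}$, with `separated' in place of `admissible'.
\end{enumerate}
In particular, both $\forall\exists$ theories are decidable.
\end{thm}

The theorem accounts for every difference between measure and category at this level. One such difference is the $\exists\forall$ sentence
\begin{equation}\label{diff}
\exists a\,\big[\,0<a<1\ \wedge\ \forall y,z\,\big((0<y\leq a\wedge y\leq z)\rightarrow(z\leq a\vee z=1)\big)\big],
\end{equation}
which holds below almost every degree and below no 2-generic. The simplest case of (b) is that the minimal covers have measure 1, which answers a question in \cite{BDL}. Decidability does not extend to three quantifiers (Corollary \ref{three}).

\subsection{The history of the problem}
The $\forall\exists$ theory of all the Turing degrees was shown to be decidable by Shore \cite{Sh78} and Lerman \cite{Le}, and that of the degrees below $\mathbf0'$ by Lerman and Shore \cite{LS}. These proofs depend on realising finite lattices as initial segments. That is impossible below a typical degree, which bounds no minimal degree, by Martin \cite{Ma} for category and Paris \cite{Pa} for measure. We use final segments instead.

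The closest earlier result is Kumabe's theorem \cite{Ku} that every 2-generic degree is a minimal cover. This is the case of Theorem \ref{finalg} in which $L$ is the three element chain. Greenberg and Montalb\'an \cite{GM} embedded all finite lattices below every 1-generic degree. Shore \cite{Sh14} proved, by coding arithmetic, that the full theories for measure and category differ, and that no finite level of randomness or genericity determines them.

Several older ideas enter the proofs. For category we use lattice tables and homogeneity in the manner of \cite{Le}. The tables have to be finite and closed under interpolation, and we obtain them from a theorem of Auinger, Bitterlich and Otto \cite{ABO}. For measure we risk small sets while waiting for computations, as in \cite{Ma,Pa,Kur,BDL}, and we use a form of the majority vote argument of \cite{dL}. We also borrow three devices from cryptography: hashing a diffuse source \cite{ILL}, one-time authentication \cite{WC}, and hiding a message by resampling \cite{HLA}.

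\section{Technical background, notation and terminology}\label{back}
Throughout, $L$ is a finite lattice with $0\neq1$, and $a,b,c,d,u$ range over $L$. An \emph{embedding} of $L$ into $\D{x}$ is a map $d\mapsto\mathbf a_d$ which preserves $\leq$, $\not\leq$, $0$ and $1$. It is a \emph{lattice embedding} if it also takes joins and meets to suprema and infima of degrees. In that case, for each $\mathbf z\leq\mathbf x$ there is a least $d$ with $\mathbf z\leq\mathbf a_d$, which we denote by $c(\mathbf z)$.

Binary sequences are added bitwise modulo 2. Finitely many sets are \emph{independent} if none is computable from the join of the others. On a finite oracle $\sigma$ a Turing functional $\Psi$ outputs a finite string $\Psi^\sigma$, computably and monotonically in $\sigma$. Two oracles are \emph{$\Psi$-split} if their outputs are incompatible. We say that $\Psi$ is \emph{densely total above $\tau$} if every extension of $\tau$ has extensions with arbitrarily long outputs.

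We use the following standard facts about generic sets; see \cite{Jo}. Suppose that $X$ is 2-generic and $\Psi^X$ is total. Above some initial segment of $X$ the functional $\Psi$ is densely total and, if $\Psi^X$ is incomputable, every string has two $\Psi$-split extensions. If $\Psi^X=\Phi^X$, then $\Psi^\sigma$ and $\Phi^\sigma$ are compatible for all $\sigma$ above some initial segment of $X$. If $X_1\oplus\dots\oplus X_n$ is 1-generic, then the $X_i$ are independent, and the joins of two disjoint non-empty subfamilies form a minimal pair.

We may replace $2^\omega$ by the paths through a computable tree with computably bounded branching. If the tree has no dead ends or isolated paths, then its paths are computably homeomorphic to $2^\omega$, and the homeomorphism preserves 2-genericity. If the paths carry a computable atomless probability measure, then there is a measure preserving map from $2^\omega$ to the paths which preserves degree almost everywhere \cite{Ka}.

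\section{Methodology}
We prepare one tool for category and one for measure. The two subsections are independent.

\subsection{Finite homogeneous tables}
A \emph{table} is a finite non-empty set $W$ with a symmetric function $\ag:W^2\to L$ such that $\ag(x,y)=1$ if and only if $x=y$, and $\ag(x,z)\geq\ag(x,y)\wedge\ag(y,z)$. We write $x\equiv_d y$ if $d\leq\ag(x,y)$. These are equivalence relations, and $\equiv_{a\vee b}$ is the intersection of $\equiv_a$ and $\equiv_b$. A \emph{homomorphism} is a map which preserves every $\equiv_d$. Products of tables are formed coordinatewise. In a disjoint union we put $\ag=0$ between different parts.

A table $\Theta$ is \emph{homogeneous for $W$} if:
\begin{enumerate}
\item[(H1)] every element of $L$ is a value of $\ag$ on $\Theta$;
\item[(H2)] for distinct $x,y\in W$, the relation $\equiv_{\ag(x,y)}$ on $\Theta$ is generated by the pairs $(f(x),f(y))$, where $f:W\to\Theta$ is a homomorphism;
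\item[(H3)] for all $a,b$, the relation $\equiv_{a\wedge b}$ on $\Theta$ is generated by $\equiv_a$ and $\equiv_b$.
\end{enumerate}
The existence of a table satisfying (H1) and (H3) is the theorem of Pudl\'ak and T\r{u}ma \cite{PT}. In order to obtain (H2) as well, we use the main result of \cite{ABO}.

\begin{thm}[Auinger, Bitterlich and Otto]
For every finite connected graph $\mathcal E$ there is a finite group, generated by the edges of $\mathcal E$, with the following properties. Each element has a least set of generators in terms of which it can be written, called its content. Each path in $\mathcal E$ has the same value in the group as some path with the same endpoints which uses only edges from the content of that value.
\end{thm}

The group determines a finite connected covering $\mathcal F\to\mathcal E$, in which two paths with the same endpoints lift to paths with the same endpoints exactly when they have the same value. Hence:
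\begin{equation}\label{abo}
\parbox{10.8cm}{If two paths in $\mathcal F$ have the same endpoints, then these are joined by a path whose projection uses only edges which occur in the projections of both.}
\end{equation}

\begin{lem}\label{tables}
For every table $W$ there is a table which is homogeneous for $W$.
\end{lem}
\begin{proof}
For all $a,b\neq1$, add to $W$ a disjoint table $\{x,z,y\}$ with $\ag(x,z)=a$, $\ag(z,y)=b$ and $\ag(x,y)=a\wedge b$. Then (H3) follows from (H2), and (H1) holds in any table containing a copy of $W$. We glue copies of $W$ along pentagons, as in \cite{Pu}.

\step{Construction}
Let $\iota$ range over the tuples $(x,y,p,q)$ from $W$ with $x\neq y$, $p\neq q$ and $\ag(x,y)\leq\ag(p,q)$. The \emph{pentagon} of $\iota$ has corners $v_0,\dots,v_4$. For $1\leq j\leq4$, side $j$ joins $v_{j-1}$ to $v_j$; it marks its end of even index with $x$ and its other end with $y$. Side $0$ joins $v_0$ to $v_4$ and marks them with $p$ and $q$. The \emph{weight} of a side is the value of $\ag$ on its marks. A \emph{$d$-block} is a connected component of the graph formed by the corners and the sides of weight $\geq d$.

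If $d\leq\ag(x,y)$ there is only one $d$-block. Otherwise all $d$-blocks, except possibly $\{v_0,v_4\}$, are singletons. In both cases we see that:
\begin{enumerate}
\item[(i)] the ends of a side lie in the same $d$-block if and only if its weight is $\geq d$;
\item[(ii)] a $d$-block which meets two distinct sides contains the shortest arc between them (a common corner, or a single side).
\end{enumerate}

Let $\mathcal B$ be the graph with a vertex $o$, a vertex for each $\iota$, and five edges $(\iota,j)$ joining $o$ to $\iota$. Define a graph $\mathcal S_d$ over $\mathcal B$. Its vertices over $o$ are the $\equiv_d$-classes of $W$, and those over $\iota$ are the $d$-blocks. A block is joined to a class by an edge over $(\iota,j)$ if it contains an end of side $j$ whose mark is in the class. By (i), the edges over $(\iota,j)$ form a partial matching. So, following Hall \cite{Ha}, we can add vertices and edges to make $\mathcal S_d$ a finite covering of $\mathcal B$.

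Let $\mathcal E$ be a finite connected regular covering of $\mathcal B$ which covers every component of each of these coverings. Then each component of the pullback $\mathcal E\times_{\mathcal B}\mathcal S_d$ maps injectively into $\mathcal E$. Let $\mathcal F\to\mathcal E$ satisfy (\ref{abo}). Each component of $\mathcal F\times_{\mathcal B}\mathcal S_d$ also maps injectively into $\mathcal F$.

Place a copy of $W$ at each vertex of $\mathcal F$ over $o$, and a copy of the pentagon of $\iota$ at each vertex over $\iota$. For each edge over $(\iota,j)$, glue the ends of side $j$ to their marks. Let $\sim_d$ be the equivalence relation generated by the gluings, the $d$-blocks, and $\equiv_d$ in each copy of $W$. Its classes correspond to the components of $\mathcal F\times_{\mathcal B}\mathcal S_d$. So a $\sim_d$-class meets each copy of $W$ in at most one $\equiv_d$-class, and each pentagon in at most one $d$-block. Let $\Theta$ be the set of $\sim_1$-classes.

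\step{Verification}
The relations $\sim_d$ decrease with $d$, and $\sim_0$ is total. To see that they make $\Theta$ a table, we suppose that $\xi\sim_a\xi'$ and $\xi\sim_b\xi'$, where $\xi,\xi'$ lie in copies of $W$, and show that $\xi\sim_{a\vee b}\xi'$.

Let $\alpha$ and $\beta$ be the $\sim_a$-class and the $\sim_b$-class of $\xi$. Regarded as subgraphs of $\mathcal F$, they are components of the preimages of two subgraphs of $\mathcal E$. By (\ref{abo}), some path from the copy containing $\xi$ to the copy containing $\xi'$ lies in both $\alpha$ and $\beta$. We may assume that it does not backtrack, so that it enters and leaves each pentagon through distinct sides. By (ii) the shortest arc between these sides lies in $\alpha\cap\beta$, and by (i) its ends are $\sim_{a\vee b}$-equivalent. Cross each pentagon by this arc. In each copy of $W$ the points of entry and exit then lie in $\alpha\cap\beta$, and so are $\equiv_{a\vee b}$-equivalent. Thus $\xi\sim_{a\vee b}\xi'$.

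Each copy of $W$ embeds in $\Theta$ preserving $\ag$. For (H2), the relation $\equiv_{\ag(x,y)}$ on $\Theta$ is generated by the pairs $(p,q)$ in copies of $W$ with $\ag(p,q)\geq\ag(x,y)$. Each such pair of distinct points is side $0$ of a pentagon whose other four sides are copies of $(x,y)$.
\end{proof}

A homogeneous table can now be found effectively, by search. A \emph{section} of a homomorphism $\pi:V\to W$ is a homomorphism $h:W\to V$ with $\pi h=\mathrm{id}$. Sections preserve $\ag$. We call $\pi$ \emph{good} if:
\begin{enumerate}
\item[(G1)] every point of $V$ is in the range of a section;
\item[(G2)] for distinct $x,y\in W$, any two $\equiv_{\ag(x,y)}$-equivalent points over $x$ are connected in the graph whose edges are the pairs $\{h(x),h(y)\}$, for sections $h$;
\item[(G3)] within each fibre of $\pi$, the relation $\equiv_{a\wedge b}$ is generated by $\equiv_a$ and $\equiv_b$.
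\end{enumerate}

\begin{lem}\label{amalgam}
Suppose that $V\to W$ and its restriction to $H\subseteq V$ are good, that $\Theta$ is homogeneous for $W$, and that $*\in\Theta$. Then $(V\times\{*\})\cup(H\times\Theta)\to W$ is good.
\end{lem}
\begin{proof}
First consider $H\times\Theta$. If $h$ is a section into $H$ and $f:W\to\Theta$ is a homomorphism, then $(h,f)$ is a section. Taking $f$ constant gives (G1), and lets us change the first coordinate in (G2). If $h(x)=v$, then $(v,f(x))$ is adjacent to $(h(y),f(y))$, which is adjacent to $(v,f(y))$. So (H2) lets us change the second coordinate. For (G3) we change one coordinate at a time, using (H3).

Both parts of the union are therefore good. If $(v,*)\equiv_d(w,\theta)$ with $w\in H$, then both points are $\equiv_d$-equivalent to $(w,*)$, which lies in both parts. Hence the union is good.
\end{proof}

\subsection{Reweighting a random sequence}\label{frame}
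A \emph{letter} in position $m\geq1$ has one component for each $u\in L-\{0\}$. Each component consists of $m$ \emph{fair bits} and one \emph{coin}, which is on or off. The component for $u=1$ also contains a \emph{record}, which is a word of length $m-1$. Let $W_s$ be the finite set of words of length $s$. We identify a set of words with the set of their extensions.

For a finite or infinite word $x$, let $A_d(x)$ be the sequence of its components with $u\leq d$, coded in binary. So $A_0(x)$ is trivial and $A_1(x)$ is $x$. A \emph{$d$-class} is a fibre of $A_d$ in $W_s$. A set or function is \emph{$d$-measurable} if it depends only on $A_d$.

\subsubsection{Jobs and tilts}
Our construction will have a list of \emph{jobs}, which work in \emph{rounds}. At each stage $s\geq1$, the least job $i$ which has no current round, or which asks to act, \emph{acts}. This ends the current rounds of all jobs $j\geq i$, and begins a new round of job $i$ with \emph{start} $s$. The starts of the current rounds thus increase with the index, and every start for job $i$ exceeds $i$. Each job will act only finitely often.

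We computably define rational probability measures $\nu_s$ on $W_s$, together with random words $X_s$ of law $\nu_s$. The actions of the jobs depend on the measures, and not on the sample. When job $i$ acts at stage $s+1$, ending a round of its own with start $r$, it may \emph{tilt}. This means choosing a function $\varphi\geq-1$ on $W_s$, which vanishes on words whose coins in position $r$ are all off, and putting
\begin{equation}\label{tilt}
\nu'(x)=\nu_s(x)\,\frac{1+\varphi(x)}{1+\psi(x\restr r)}.
\end{equation}
Here $\psi(y)$ is the conditional expectation of $\varphi$ given $y\in W_r$ (or $0$ if $y$ is null), and we shall always have $|\psi|\leq1/2$. The measures $\nu'$ and $\nu_s$ agree on $W_r$.

If there is a tilt and $X_s$ has a coin on in position $r$, we \emph{resample}: we draw $X'$ from $\nu'$ conditioned on $X_s\restr r$. Otherwise $X'=X_s$. Then $X'$ has law $\nu'$, or $\nu_s$ if there is no tilt. We obtain $X_{s+1}$ by appending a letter to $X'$. Its record is $X_s$. Its fair bits and coins are drawn independently of everything else, the bits uniformly, and each coin being on with probability $\epsilon_i=2^{-i-2}/|L|$. Note that:
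\begin{equation}\label{stable}
\parbox{10.8cm}{If job $i$ acts at stage $r$, then the first $r$ letters, and their law, remain unchanged until some job $j<i$ acts.}
\end{equation}
Let $t_i$ be the last stage at which job $i$ acts, and call the $t_i$ the \emph{true stages}. By (\ref{stable}), $\Omega=\bigcup_iX_{t_i}$ is an infinite word, and its law $P$ agrees with $\nu_s$ on $W_s$ at every true stage $s$. Let $\mathcal G$ be the event that all coins of $\Omega$ in the positions $t_i$ are off.

\begin{lem}\label{top}
We have $P(\mathcal G)\geq1/2$, and $\Omega\equiv_T(X_s)_{s\in\omega}$ on $\mathcal G$.
\end{lem}
\begin{proof}
The first statement holds since $\sum_i|L|\epsilon_i\leq1/2$. Call $x\in W_s$ \emph{free} if its coins are off at the starts of all rounds which are current at the end of stage $s$. This is decidable.

A later resampling can change the first $s$ letters only if it ends one of these rounds and a coin at its start is on, and then it leaves that coin on. So if $X_s$ is free then $X_s\subset\Omega$. If $X_s\not\subset\Omega$, then the last resampling to change the first $s$ letters shows that $\Omega\restr s$ is not free. On $\mathcal G$ every $X_{t_i}$ is free. Hence $\Omega$ is the union of the free $X_s$. Conversely, each free $\Omega\restr s$ equals $X_s$, which gives $X_0,\dots,X_{s-1}$ through the records.
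\end{proof}

\subsubsection{Tests}
A \emph{test} is a pair $(d,w)$, where $d\neq1$ and $w$ maps some $W_t$ to rational vectors of Euclidean norm at most 1. Its \emph{value} under a measure $\nu$ on $W_s$, for $s\geq t$, is
\[
|w|_d=\sum_\alpha\Big\|\Big(\sum_{x\in\alpha}\nu(x)w(x)\Big)^+\Big\|.
\]
Here $\alpha$ ranges over the $d$-classes and $^+$ is the coordinatewise positive part. Values are algebraic numbers, so they can be compared effectively.

The value is subadditive and monotone in $w$, and 1-Lipschitz in $\nu$ for the $\ell^1$ norm. If $w\geq0$, then it is also monotone in $\nu$. Appending a letter does not change it, because the new components with $u\leq d$ are independent of the earlier letters.

If $K$ is a function defined on a set of words, let $e_K(x)$ be the unit vector indexed by $K(x)$, and $0$ outside the domain of $K$. The probability that $K$ is defined and agrees with a given $d$-measurable function is at most $|e_K|_d$. So a small value means that $K$ is hard to guess from $A_d$.

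The next lemma arranges that a message can be read from $Y$ and $K$ together, while finitely many tests are almost unaffected.

\begin{lem}[Hiding a message]\label{hide}
Let $\nu$ be a probability measure on $W_s$, let $r\leq s$, $a<c$ and $0<\eta\leq1/2$, and suppose given at most $n$ tests, where $n\geq1$. Let $K$ be a $c$-measurable function, let $C\subseteq\dom K$ be $c$-measurable, and let $Y:C\to2^k$ and $m:C\to2^M$ be $c$-measurable. Suppose that
\[
|e_K|_d\leq\frac{2^{-M}\eta}{100n}\ \text{ for all }d\not\geq c,
\qquad
|e_Y|_0\sum_{y\in W_r,\ \nu(y)>0}\frac1{\nu(y)}\leq\frac{2^{-M}\eta}{100}.
\]
Then there are maps $f$ on $2^k$ and $g$ on the range of $K$, with values in $2^M$, as follows. If
\[
G=\{x\in C:f(Y(x))+g(K(x))=m(x)\},\qquad\varphi=2^M1_G-1_C,
\]
and $\nu'$ is the tilt (\ref{tilt}) of $\nu$, then:
\begin{enumerate}
\item[(T1)] $|\psi|\leq\eta$;
\item[(T2)] $\nu'(G)\geq\nu(C)-\eta$;
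\item[(T3)] the value of each given test increases by at most $\eta$;
\item[(T4)] under $\nu'$ we have $|(1-1_G)e_{g\circ K}|_a\leq16\cdot2^{-M/2}$.
\end{enumerate}
\end{lem}
\begin{proof}
Choose all values of $f$ and $g$ independently and uniformly. Each $\varphi(x)$ has mean zero, even if one of the two maps is fixed. Fix $f$, a function $w$ of norm at most 1, and a $d$-class $\alpha$. Group the terms of $\sum_{x\in\alpha}\nu(x)\varphi(x)w(x)$ according to the value $\kappa$ of $K$. The groups are independent vectors of mean zero and norm at most $2^M\nu(\alpha\cap\{K=\kappa\})$. Taking second moments gives
\begin{equation}\label{moment}
\mathbb E\sum_\alpha\Big\|\sum_{x\in\alpha}\nu(x)\varphi(x)w(x)\Big\|\leq2^M|e_K|_d.
\end{equation}
Fixing $g$ and grouping by $Y$ gives in the same way $\mathbb E|\psi(y)|\leq2^M|e_Y|_0/\nu(y)$. So $|\psi|\leq\eta/2$ except with probability $1/50$. In that case $\nu'$ is within $\eta/2$ of $(1+\varphi)\nu$ in $\ell^1$. The latter measure gives $G$ the mass $\nu(C)+\int\varphi\,d\nu$, so (T1) and (T2) hold.

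Consider the change in the value of a test $(d,w)$ on passing from $\nu$ to $(1+\varphi)\nu$. If $d\not\geq c$, it is bounded by the sum in (\ref{moment}). If $d\geq c$, then $\varphi$ is constant on $d$-classes. The change is then $\int\varphi v\,d\nu$ for a function $0\leq v\leq1$ which does not depend on $f$ and $g$, and we apply (\ref{moment}) to $v$ with $d=0$. So, except with probability $1/50$, no test changes by more than $\eta/2$. This gives (T3).

Finally, two different values of $K$ collide under $g$ with probability $2^{-M}$. So, under $\nu$,
\[
\mathbb E|e_{g\circ K}|_a\leq|e_K|_a+2^{-M/2}\leq2\cdot2^{-M/2}.
\]
This value is at most $8\cdot2^{-M/2}$ except with probability $1/4$. Since $\nu'\leq2\nu$ outside $G$, we get (T4).
\end{proof}

\section{Final segments}
In each of the two theorems below, every degree which lies between the top and some $\mathbf a_d$ with $d\neq0$ is in the range of the embedding.

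\subsection{Category}
\begin{thm}\label{finalg}
If $\mathbf g$ is 2-generic, then there is a lattice embedding of $L$ into $\D{g}$ such that $\mathbf z\vee\mathbf a_d=\mathbf a_{c(\mathbf z)\vee d}$ for all $\mathbf z\leq\mathbf g$ and all $d\neq0$.
\end{thm}
\begin{proof}
We build a computable tree whose levels $W_s$ are tables of words, starting from the empty word. At stage $s+1$ we choose a non-empty $H_s\subseteq W_s$. By Lemma \ref{tables} we find a table $\Theta_s$ which is homogeneous for each of $W_0,\dots,W_s$, with points $*$ and $\dagger$ such that $\ag(*,\dagger)=0$. We put
\[
W_{s+1}=(W_s\times\{*\})\cup(H_s\times\Theta_s).
\]
For a word or path $x$, let $A_d(x)$ be the sequence of $\equiv_d$-classes of its letters. If $d\neq0$, then $A_d$ distinguishes $\dagger$ from $*$, and so can learn that $x\restr s\in H_s$.

List all tuples $R_i=(\Psi,\tau,c,n)$ in such a way that $|\tau|,n\leq i$. A section $h$ of the restriction map $W_s\to W_r$ \emph{suits} $R_i$ if, for all $x,y\in W_r$ extending $\tau$:
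\begin{enumerate}
\item[(i)] $|\Psi^{h(x)}|\geq n$;
\item[(ii)] if $x\not\equiv_cy$, then $h(x)$ and $h(y)$ are $\Psi$-split.
\end{enumerate}

\step{Construction}
Initially no $R_i$ has a base. At stage $s+1$ take the least $i$ for which one of the following cases applies.
\begin{enumerate}
\item $R_i$ has no base. Give it the \emph{base} $r_i=s$ and put $H_s=W_s$.
\item $R_i$ has a base $r_i$, has not been completed since receiving it, and is suited by a section $h$ of $W_s\to W_{r_i}$. Let $H_s$ be the range of $h$, and say that $R_i$ is \emph{completed} at this stage.
\end{enumerate}
In both cases cancel the bases of all $R_j$ with $j>i$.

\step{Verification}
By induction on $s$, the map $W_s\to W_r$ is good for every current base $r$. Indeed, if $R_i$ acts and $j\leq i$, then $H_s$ is isomorphic to $W_{r_i}$ over $W_{r_j}$, and Lemma \ref{amalgam} applies. Each $R_i$ acts finitely often and has a final base, which is at least $i$. Let $T$ be the set of final bases. Then $W_s\to W_t$ is good whenever $t\in T$ and $s\geq t$. Note that padding two words with $*$ does not change their value of $\ag$.

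The tree has no dead ends or isolated paths. Let $X$ be a 2-generic path of degree $\mathbf g$, and put $A_d=A_d(X)$. Then $A_0$ is computable, $A_1\equiv_TX$ and $A_{a\vee b}\equiv_TA_a\oplus A_b$.

Let $Z=\Psi^X$ be total. A \emph{$d$-splitting} is a $\Psi$-split pair of $\equiv_d$-equivalent words. By 2-genericity there is $\tau\subset X$, with $|\tau|\in T$, above which $\Psi$ is densely total and such that, for each $d$, either there is no $d$-splitting above $\tau$ or there is one above every extension of $\tau$. Let $I$ be the set of those $d$ for which there is none. It contains $1$ and is upward closed. We observe that:
\begin{equation}\label{conv}
\parbox{10.8cm}{For each $n$ and each $t\geq|\tau|$ in $T$, there are $t'\in T$ and a section $h:W_t\to W_{t'}$ which satisfies (i).}
\end{equation}
To see this, treat each $x\supseteq\tau$ in turn. Extend its current image to a word of length in $T$ with a long enough output, take a section through that word by (G1), and compose.

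Next, $I$ is closed under meets. Suppose that there is an $(a\wedge b)$-splitting above $\tau$, and pad it to a level in $T$. By (G3) its members are joined by a chain of $\equiv_a$ and $\equiv_b$ steps above $\tau$. Apply a section from (\ref{conv}), with $n$ beyond the point of disagreement. Some step then becomes an $a$-splitting or a $b$-splitting. So $I$ has a least element $c$.

We claim that every $R_i=(\Psi,\tau,c,n)$ is completed with its final base. It suffices to show that some section suits it. Let $x,y$ extend $\tau$ at a level $t\in T$, with $d=\ag(x,y)\not\geq c$. Take a $d$-splitting above $x$, at a level in $T$. By (G2) its members are joined by a chain of pairs $\{h(x),h(y)\}$. After we apply a section from (\ref{conv}), one of these pairs is $\Psi$-split. So some section from $W_t$ to a level in $T$ splits $x$ and $y$. Sections preserve $\ag$, so we may treat all pairs in turn, compose, and finish with (\ref{conv}). This proves the claim.

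The range of a section defined on $W_r$ contains an extension of every word of length $r$. So for each $n$ the following c.e.\ set is dense: the words $x\dagger$ such that $x\in H_s$ and some $(\Psi,\tau,c,n')$ with $n'\geq n$ is completed at stage $s+1$. The path $X$ meets all of these sets. Hence, given $n$ and any $a\neq0$, the oracle $A_a$ can find such a stage with $X\restr s\in H_s$. Necessarily $s\geq n$.

At such a stage, any $x\in H_s$ above $\tau$ with $\Psi^x\subset Z$ satisfies $x\equiv_cX\restr s$, by (ii). So $A_c\leq_TZ\oplus A_a$. Also, any $x\in H_s$ above $\tau$ with $x\equiv_cX\restr s$ satisfies $\Psi^x\supseteq Z\restr n$, by (i) and since $c\in I$. So $Z\leq_TA_c$ if $c\neq0$. If $c=0$, then there is no splitting at all above $\tau$, and $Z$ is computable.

Conversely, suppose that $Z=\Phi^{A_d}$. Extend $\tau$ along $X$ so that, above it, $\Phi^{A_d(x)}$ is densely total and always compatible with $\Psi^x$. Suppose that $x,y$ were a $d$-splitting above $\tau$, at a level in $T$. Extend $x$ until $\Phi^{A_d}$ converges at the point of disagreement, and take a section $h$ through this extension. Then $A_d(h(x))=A_d(h(y))$, and $\Phi^{A_d}$ disagrees with $\Psi$ on one of the two words. This is impossible, so $d\in I$.

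Thus $Z\leq_TA_d$ if and only if $c\leq d$. Finally, take $Z=A_a$ with its natural functional. Since $H_s=W_s$ infinitely often, (H1) gives $d$-splittings above every word whenever $a\not\leq d$. So $d\mapsto\deg(A_d)$ is a lattice embedding with the stated property.
\end{proof}

\subsection{Measure}
For measure we prove more: a non-zero part of $\mathbf a_d$ can do the work of the whole.

\begin{thm}\label{finalr}
For almost every degree $\mathbf r$ there is a lattice embedding of $L$ into $\D{r}$ such that $\mathbf y\vee\mathbf z=\mathbf a_{c(\mathbf y)\vee c(\mathbf z)}$ for all non-zero $\mathbf y,\mathbf z\leq\mathbf r$ with $c(\mathbf y)\neq c(\mathbf z)$.
\end{thm}
\begin{proof}
We use the framework of Section \ref{frame}, and write $A_d$ for $A_d(\Omega)$. The main task concerns $0<a<c$, an incomputable $Y=\Phi^{A_a}$, and a set $Z=\Psi^{A_c}$ which is not computable from any $A_b$ with $b<c$. We must make $Y\oplus Z$ compute $A_c$.

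We send initial segments of $A_c$ as messages, using Lemma \ref{hide} with initial segments of $Z$ as keys. A functional which converges late could choose its output so as to produce a false message. For this reason each message also certifies that the next key has already converged.

\step{Parameters}
Put $\gamma_i=2^{-i-2}\epsilon_i$ and
\[
N_i=\Big(1+\sum_{j<i}N_j\Big)\big(1+2^i+\gamma_i^{-1}+\epsilon_i^{-|L|}\big),\qquad n_i=(i+1)(|L|+3)N_i.
\]
By recursion on $i$, put $\Delta_i=\prod_{j<i}2^{(M_j+1)N_j}$, and computably choose an integer $M_i$ and positive rationals $\eta_i$ and $\delta_i$, in that order, so that
\begin{gather}
18\,N_i^2\,2^i\Delta_i\,2^{-M_i/2}\leq2^{-i},\label{p1}\\
N_i\eta_i\leq2^{-i-3}\min\{\gamma_i,2^{-M_i},\delta_0,\dots,\delta_{i-1}\},\label{p2}\\
2N_i\Delta_{i+1}\delta_i\leq2^{-M_i}\eta_i/(100n_i),\qquad\delta_i\leq2^{-i}\epsilon_i^{|L|}.\label{p3}
\end{gather}

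\step{Construction}
There are four kinds of job. Each job of the first three kinds is listed infinitely often, and each coding job is listed once. The index $i$ of a job is at least its parameter $|\tau|$ or $n$. Jobs hold tests, which are discarded at the end of the round unless they are called permanent. Below, $r$ is the start of the current round of job $i$, and requests to act at stage $s+1$ are evaluated with $\nu_s$.

\smallskip
\emph{Order jobs} $(c,d)$, where $c\not\leq d$. The job holds the test $(d,e_J)$, where $J$ gives the fair bits of the $c$-component in position $r$. Its initial value is $2^{-r/2}$. The job never asks to act.

\smallskip
\emph{Voting jobs} $(d,\Psi,\tau)$, where $d\neq1$ and $\tau$ is a word. The job assigns a string $V(\alpha)$ to each $d$-class $\alpha$. This is empty at the start of the round, and is inherited when a letter is appended. At the end of each stage $s$, it is replaced by its longest extension $\sigma$ such that
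\[
\nu_s(\alpha\cap\tau\cap\{x:\Psi^x\supseteq\sigma\})\geq\tfrac34\nu_s(\alpha\cap\tau)>0,
\]
if there is such an extension. The job holds the test $(d,1_\tau(\frac34-1_{\{\Psi\supseteq V\}}))$, formed at the current level. Its initial value is $0$. Further convergence of $\Psi$ and updates of $V$ do not increase the value. The job never asks to act.

\smallskip
\emph{Meet jobs} $(a,b,\Phi,\Psi,\tau)$, where $a$ and $b$ are incomparable. Let $U$ be the set of $u$ with $u\not\leq a$ and $u\not\leq b$. Let $Q$ be the event that the $u$-coin in position $r$ is on for all $u\in U$, and put $q=\epsilon_i^{|U|}$. The job holds the tests $(a,1_\tau(1_Q-q))$ and $(b,1_\tau(1_Q-q))$, of initial value $0$. Let $D_s$ be the set of $x\in W_s$ for which $\Phi^{A_a(x)}$ and $\Psi^{A_b(x)}$ are incompatible. The job asks to act if
\[
\nu_s(\tau\cap Q\cap D_s)\geq q\nu_s(\tau)/2,
\]
unless it has already ended $1/q$ rounds in this way since a job $j<i$ last acted. It does not tilt.

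\smallskip
\emph{Coding jobs} $(a,c,\Phi,\Psi,n)$, where $0<a<c$. Let $i^-$ and $i^+$ be the indices of the jobs with $n-1$ and $n+1$ in place of $n$. We arrange that $i^-<i<i^+$. The job asks to act if it can do one of the following, and it does the first which is possible.

(1) \emph{Register a batch.} It needs $k\leq s$ and a $c$-measurable $S\subseteq W_s$, disjoint from its earlier batches, with $\nu_s(S)\geq2^{-i}$. The function $J=\Psi^{A_c}\restr k$, restricted to $S$, must be defined on all of $S$ and satisfy $|e_J|_d\leq\delta_{i^+}$ for all $d\not\geq c$. Then $S$ is its next \emph{batch}, and these tests $(d,e_J)$ become permanent tests of job $i^+$. The \emph{key} $K_{i^+}(x)$ of a word $x\in S$ is the number of the batch together with $J(x)$.

(2) \emph{Send a message}, if $n>0$. Let $C_0$ consist of the words in $\dom K_i\cap\dom K_{i^+}$ which job $i$ has not yet served, and whose $c$-coins are off at the starts of the current rounds of all jobs $j<i$. This set is $c$-measurable, and depends only on the letters before position $r$. Let $O$ be the event that the $c$-coin in position $r$ is on. Throughout the round the job holds the test $(a,1_{C_0}(\epsilon_i-1_O))$, of initial value $0$.

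The \emph{message} of $x\in C_0$ is the batch number in $K_{i^+}(x)$ together with $A_c(x)\restr n$. There will be at most $N_i2^i$ possible messages, and we fix distinct \emph{codes} for them in $2^{M_i}$. Let $m(x)$ be the code of the message of $x$.

The job needs $k\leq s$ and a $c$-measurable $C\subseteq C_0\cap O$, with $\nu_s(C)\geq2\gamma_i$, on which $\Phi^{A_a}\restr k$ is defined. It also needs maps $f,g$ which satisfy (T1)--(T4) for $K_i$, $\Phi^{A_a}\restr k$, $m$, $M_i$, $\eta_i$ and all tests held by jobs $j\leq i$. It makes this tilt, declares the words in $G$ to be \emph{served}, and keeps the test in (T4) permanently.

\smallskip
Batches and served sets are never discarded.

\step{Verification}
\begin{claim}\label{bounds}
Job $i$ acts at most $N_i$ times. The tilts of jobs $j>i$ add at most $\delta_i$ in total to the value of a test held by job $i$. If job $i$ is a coding job, then at all stages $|e_{K_i}|_d\leq2^{-M_i}\eta_i/(100n_i)$ for $d\not\geq c$, and its tests from \textup{(T4)} have value at most $18\Delta_i2^{-M_i/2}$.
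\end{claim}
Consider a period in which no job $j<i$ acts. The batches registered by job $i$ in this period are disjoint, and by (\ref{stable}) each keeps measure at least $2^{-i}$. Likewise its served sets are disjoint and keep measure at least $\gamma_i$. This gives the bound $N_i$. It follows that the jobs $j\leq i$ hold at most $n_i$ tests at any time. The second statement follows from (T3) and (\ref{p2}).

A tilt of job $j$ multiplies the value of a non-negative test by at most $2^{M_j+1}$. So the test for each of the at most $N_i$ batches making up $\dom K_i$ always has value at most $2\delta_i\Delta_{i+1}$, and we apply (\ref{p3}). A test from (T4) always has value at most $\Delta_i(16\cdot2^{-M_i/2}+N_i\eta_i+\delta_i)$, which gives the last bound.

\begin{claim}\label{order}
If $c\not\leq d$, then $A_c\not\leq_TA_d$ almost surely.
\end{claim}
Suppose that one reduction works with probability $p>0$. Then the final test of every order job $(c,d)$ has value at least $p/2$ at large true stages. But its value is at most $2^{-i/2}+\delta_i$, and $i$ can be arbitrarily large.

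\begin{claim}\label{diffuse}
Let $E$ be a $c$-measurable Borel set on which $Z=\Psi^{A_c}$ is total and $Z\not\leq_TA_d$, and let $\zeta>0$. There are $k$ and a $c$-measurable clopen set $S$, with $P(S\triangle E)<\zeta$, such that at all large true stages $Z\restr k$ is defined on $S$ and $|1_Se_{Z\restr k}|_d<\zeta$.
\end{claim}
We may assume that $d\neq1$, and we regard $\Psi$ as a functional of $\Omega$. Suppose first that $Z=z(A_d)$ on a set $E'\subseteq E$ of positive measure, for some Borel function $z$. Choose $\tau$ with $P(E'\mid\tau)>0.99$. Consider the final round of a voting job $(d,\Psi,\tau)$ with $\delta_i<0.01P(\tau)$. In the next paragraph probabilities are conditional on $\tau$.

By the test, at each true stage in this round $\Psi\not\supseteq V$ has probability at most $0.26$. So with probability at least $0.74$ the limit of $V$ is compatible with $\Psi^\Omega$. Now fix $n$. At a large true stage there is a $d$-measurable $z_n:W_s\to2^n$ such that $\Psi\supseteq z_n$ with probability above $0.99$. The classes in which this holds on less than $3/4$ of the mass have probability at most $0.04$. By the test, the classes in which $\Psi\supseteq V$ holds on at most $1/4$ of the mass have probability at most $0.02$. In every other class $V$ is compatible with $z_n$, and so extends it, by the update rule. Hence the limit of $V$ is infinite with probability at least $0.94$. This limit is computable from $A_d$, and it equals $Z$ somewhere on $E'$, which is a contradiction.

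It follows that the conditional distribution of $Z$ on $E$, given $A_d$, almost surely has no atoms. Otherwise we could let $z$ select its leftmost atom of greatest mass. So the Euclidean norm of the vector
\[
\big(P(E\cap\{Z\restr k=\sigma\}\mid A_d)\big)_{\sigma\in2^k}
\]
tends to $0$ almost surely, and in mean. Choose $k$ for which its mean is less than $\zeta/2$. Approximate $E$ to within $\zeta/2$ by a $c$-measurable clopen subset $S$ of the open set on which $Z\restr k$ is defined. At a true stage $\nu_s$ agrees with $P$, and by Jensen's inequality conditioning on only finitely much of $A_d$ does not increase the mean norm. This proves the claim.

\begin{claim}\label{meets}
Almost surely, every set computable from both $A_a$ and $A_b$ is computable from $A_{a\wedge b}$.
\end{claim}
Otherwise $a$ and $b$ are incomparable, and there are $\Phi,\Psi,\tau$ such that, with probability above $0.99$ given $\tau$, we have $\Phi^{A_a}=\Psi^{A_b}\not\leq_TA_{a\wedge b}$. Take a meet job $(a,b,\Phi,\Psi,\tau)$ with $2^{-i}<0.01P(\tau)$, so that $\delta_i<0.01qP(\tau)$. Consider its rounds after the jobs $j<i$ have stopped acting.

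Let $p_m=P(D_{r-1}\mid\tau)$, where $r$ is the start of the $m$th such round. The event $Q$ for that round is independent of $D_{r-1}$ and $\tau$. So if the round ends, then (\ref{stable}) gives $p_{m+1}\geq(1-q)p_m+q/2$. After $1/q$ rounds we would have $p_m>0.3$, whereas $p_m<0.01$ for all $m$. So in the final round, with start $r$, the job would ask to act if the inequality in its instructions ever held. We show that it does hold.

Apply Claim \ref{diffuse}, with a small $\zeta$, to the $a$-measurable set on which $\Phi^{A_a}$ is total and not computable from $A_{a\wedge b}$. This gives $k$ and $S$. At a large true stage $s$, let $S'$ be the $b$-measurable set on which $\Psi^{A_b}\restr k$ is defined. Each of $\tau-S$ and $\tau-S'$ has measure below $0.02P(\tau)$. So the two tests give
\[
\nu_s(\tau\cap Q\cap S\cap S')\geq0.94\,qP(\tau).
\]

Fix $y\in W_r$ in $\tau\cap Q$. For $x\in W_s$ extending $y$, the number $\nu_s(x)$ is the product of $\nu_r(y)$, the probabilities of the later fair bits and coins, the conditional probabilities of the later records, and the factors (\ref{tilt}) of the later tilts. Delete the denominators of these factors. Since $\sum_jN_j\eta_j\leq1/4$, this gives a measure $\tilde\nu$ which is within a factor of 2 of $\nu_s$.

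The later tilts are made by coding jobs $j>i$. If the parameter $c$ of such a job is in $U$, then $\varphi$ vanishes above $y$, by the definition of $C_0$. Otherwise $\varphi$ is $a$-measurable or $b$-measurable. Sum out the records and the components in $U$, from the last position to the first. What remains is a function of $A_a$ times a function of $A_b$. Hence, under $\tilde\nu$, the sequences $A_a$ and $A_b$ are independent given $y$ and any $(a\wedge b)$-class $\beta$.

It follows that the part of $y\cap\beta\cap S\cap S'$ on which $\Phi^{A_a}\restr k=\Psi^{A_b}\restr k$ has $\nu_s$-measure at most
\[
4\max_\sigma\nu_s(\beta\cap S\cap\{\Phi^{A_a}\restr k=\sigma\}).
\]
The sum over $y$ and $\beta$ is at most $4|W_r|\zeta$. For small $\zeta$ we get $\nu_s(\tau\cap Q\cap D_s)>qP(\tau)/2$, which is the required contradiction.

\begin{claim}\label{coding}
Let $0<a<c$. Almost surely on $\mathcal G$, if $Y\leq_TA_a$ is incomputable, $Z\leq_TA_c$, and $Z\not\leq_TA_b$ for all $b<c$, then $A_c\leq_TY\oplus Z$.
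\end{claim}
Fix $\Phi$ and $\Psi$. Let $E_Y$ and $E_Z$ be the sets on which $Y=\Phi^{A_a}$ and $Z=\Psi^{A_c}$, respectively, are total and as in the claim. They are $a$-measurable and $c$-measurable, respectively. By Claim \ref{meets}, almost everywhere on $E_Z$ we have $Z\not\leq_TA_d$ for all $d\not\geq c$. Null sets do not affect the proof of Claim \ref{diffuse}, and that proof allows one $k$ and one $S$ for all these $d$. Let $i$ be the job $(a,c,\Phi,\Psi,n)$, where $n>0$. We bound three kinds of failure.

First, $P(E_Z-\dom K_{i^+})\leq2^{-i}$ for the final domain. Otherwise Claim \ref{diffuse}, applied to this difference, would provide a further batch at a large true stage.

Second, $P(E_Y\cap C_0)\leq2^{-i}$ for the set $C_0$ of the final round. Otherwise Claim \ref{diffuse} gives $k$ and an $a$-measurable $S$ such that $P(S\cap C_0)>2^{-i}$ and $|1_Se_{Y\restr k}|_0$ is as small as we please. Put $C=S\cap C_0\cap O$. At a large true stage, the test held during the round gives
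\[
\nu_s(C)\geq\epsilon_i2^{-i}-\delta_i\geq2\gamma_i.
\]
The law on $W_r$ is fixed during the round. So the second hypothesis of Lemma \ref{hide} can be met, and the first holds by Claim \ref{bounds}. The job would then act again.

Third, consider a tilt of job $i$, with its $k,f,g,G$, and with $K_i$ as it was at that time. Say that $\Omega$ is \emph{deceived} by the tilt if $\Omega\in\dom K_i-G$, the string $Y\restr k$ is eventually defined, and $f(Y\restr k)+g(K_i(\Omega))$ is a code. At every stage $Y\restr k$ is $a$-measurable. So the probability of having produced a given code in this way is at most the value of the test from (T4). Passing to the limit along the true stages, and using Claim \ref{bounds} and (\ref{p1}), the probability of being deceived by some tilt of job $i$ is at most $2^{-i}$.

On $\mathcal G$ the condition on coins in the final $C_0$ holds. So, by the Borel--Cantelli lemma, almost every $\Omega\in\mathcal G\cap E_Y\cap E_Z$ has the following property for all large $n$: it lies in $\dom K_i$, it is served by job $i$, and it is not deceived by any tilt of job $i$.

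For such $n$, suppose that we know the batch number in $K_i(\Omega)$. Then $Z$ gives us $K_i(\Omega)$. Search the tilts which job $i$ makes after that batch is registered, until one is found for which $f(Y\restr k)+g(K_i(\Omega))$ is a code. The search ends because $\Omega$ is served, and the code is $m(\Omega)$ because $\Omega$ is not deceived. We learn $A_c\restr n$ and the batch number in $K_{i^+}(\Omega)$. Starting from one batch number and repeating, $Y\oplus Z$ computes $A_c$. This proves the claim.

\medskip
Let $\Omega\in\mathcal G$ satisfy Claims \ref{order}, \ref{meets} and \ref{coding}, and put $\mathbf a_d=\deg(A_d)$. This is an embedding which preserves meets, so $c(\mathbf z)$ is defined for all $\mathbf z\leq\deg(\Omega)$. Suppose that $\mathbf y,\mathbf z$ are non-zero and $c(\mathbf y)\neq c(\mathbf z)$. Then $c=c(\mathbf y\vee\mathbf z)=c(\mathbf y)\vee c(\mathbf z)$ is strictly above one of the two, say $c(\mathbf y)$. Claim \ref{coding}, applied to $\mathbf y$ and $\mathbf y\vee\mathbf z$, gives $\mathbf y\vee\mathbf z=\mathbf a_c$. In particular joins are preserved.

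The law of $(X_s)_{s\in\omega}$ is computable and atomless. So, by Lemma \ref{top}, the degrees which satisfy the theorem have measure at least $1/2$. Their union is an arithmetical tailset, and so has measure 1.
\end{proof}

\section{Extending embeddings}
We now show that every extension which survives the previous section can be realised over an arbitrary embedding.

\subsection{Category}
The next lemma adapts Martin's argument for the downward density of generic degrees (see \cite{Jo}) to several oracles at once.

\begin{lem}\label{free}
Let $X$ be 2-generic and let $B_1,\dots,B_m\leq_TX$ be incomputable. There are $Z_j\leq_TB_j$ such that, for every choice of $Z'_j\in\{Z_j,Z_j+B_j\}$, the sets $Z'_j$ are independent and their join computes none of the $B_j$.
\end{lem}
\begin{proof}
Let $B_j=\Phi_j^X$. We work above an initial segment of $X$ above which each $\Phi_j$ is densely total and has splittings above every string. We build functionals $\Gamma_j$ and put $Z_j=\Gamma_j^{B_j}$.

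\step{Construction}
At stage $k$ place a marker on the $k$th string. Move every marker to an extension on which each $\Phi_j$ has an output longer than $k$, and longer than all oracle strings in the existing axioms. The \emph{value} of a marker on $\rho$ is the tuple of strings $\eta_j=\Gamma_j(\Phi_j^\rho)$.

A \emph{task} consists of a marker and strings $\eta'_j\supseteq\eta_j$. We perform one task at each stage, and each task infinitely often. To perform a task, find an extension $\sigma$ of the position of its marker, and move all markers to extensions, so that $\Phi_j^\sigma$ is incompatible with $\Phi_j^\rho$ for every $j$ and every new position $\rho$. This is done for one pair $(j,\rho)$ at a time: take a $\Phi_j$-splitting above $\sigma$, extend $\rho$ until its output passes the disagreement, and keep the side which differs from it. Then enumerate the axioms $\Gamma_j(\Phi_j^\sigma)\supseteq\eta'_j$.

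\step{Verification}
The axioms are consistent, and the value of a marker never changes. Each $\Gamma_j\circ\Phi_j$ is densely total, so $Z_j$ is total. Fix a choice of the $Z'_j$, and write $Z'_j(\sigma)$ for the output of the corresponding functional on $\sigma$. The positions of a marker converge to an infinite sequence $\rho$, on which each $\Phi_j$ is total and each $\xi_j=Z'_j(\rho)$ is finite. Since every task is performed infinitely often, we have:
\begin{equation}\label{hit}
\parbox{10.8cm}{If $\zeta_j\supseteq\xi_j$ for all $j$, then every initial segment of $\rho$ has an extension $\sigma$ with $Z'_j(\sigma)\supseteq\zeta_j$ for all $j$.}
\end{equation}

Suppose that $\Psi(\bigoplus_jZ'_j)=B_l$. Take $\tau\subset X$ above which the two sides are densely total and always compatible, and consider the marker which was placed on $\tau$. By (\ref{hit}) there is $\sigma\supseteq\tau$ with $Z'_j(\sigma)\supseteq\xi_j$ for all $j$. Extending a $\Phi_l$-splitting above $\sigma$, we obtain two tuples extending $(\xi_j)$ on which $\Psi$ takes different values at some $n$. One of the values differs from $\Phi_l^\rho(n)$. Applying (\ref{hit}) to that tuple gives a disagreement above $\tau$, a contradiction.

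Suppose that $\Psi(\bigoplus_{j\neq l}Z'_j)=Z'_l$. Choose $\tau$ and $\sigma$ in the same way, and extend $\sigma$ until $\Psi$ converges at $n=|\xi_l|$. Keep the strings $Z'_j(\sigma)$ for $j\neq l$, and extend $\xi_l$ by the opposite value. Again (\ref{hit}) gives a contradiction.
\end{proof}

\begin{thm}\label{extg}
If $\mathbf g$ is 2-generic, then every embedding of $L$ into $\D{g}$ extends to every admissible $M$.
\end{thm}
\begin{proof}
Choose $A_d\in\mathbf a_d$. Apply Lemma \ref{free} to a list containing all $A_d$ with $d\neq0$, and a further copy of $A_{c(x)}$ for each pair $(x,d)$ with $x$ new and $d\not\geq c(x)$. Such pairs include $(x,0)$. The two choices for $(x,d)$ together compute $A_{c(x)}$, so we can choose $Z'_{x,d}\not\leq_TA_d$. Map $x$ to the degree of the join of the $Z'_{y,d}$ with $y\leq x$.

Independence gives the correct order on the new elements. Since $y\leq x$ implies $c(y)\leq c(x)$, the image of $x$ is below $\mathbf a_{c(x)}$. It is not below $\mathbf a_d$ for $d\not\geq c(x)$, and it is not above $\mathbf a_d$ for $d\neq0$.
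\end{proof}

\subsection{Measure}
By Theorem \ref{finalr}, Lemma \ref{free} fails for measure. For a single oracle we can still proceed. It is shown in \cite{BDL} that every non-zero degree below a 2-random is the join of two 1-generic degrees. We need more than two.

\begin{lem}\label{many}
For almost every $X$, every incomputable $A\leq_TX$ computes a sequence of 1-generic sets $G_0,G_1,\dots$, any two of which together compute $A$.
\end{lem}
\begin{proof}
Let $A^{[l]}=\{\langle l,n\rangle:n\in A\}$, where $\langle l,n\rangle\geq n$. It suffices to find $G\leq_TA$ such that every $G_l=G+A^{[l]}$ is 1-generic. Suppose that this fails, with $A=\Phi^X$ total and incomputable, on a set $E$ of positive measure. Let $\mu$ be Lebesgue measure conditioned on a cylinder, chosen so that $\mu(E)>0.9$.

A set computed by $\Phi$ with positive probability is computable \cite{dL}, so the law of $\Phi^X$ on $E$ has no atoms. Hence, given $\zeta>0$, we can effectively find an arbitrarily large $\ell$ and a clopen $S$ with $\mu(S)>0.9$, on which $\Phi^X\restr\ell$ is defined, such that
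\[
\nu(\alpha):=\mu\{X\in S:\Phi^X\supseteq\alpha\}\leq\zeta\quad\text{for all }\alpha\in2^\ell.
\]

Let $e$ index the pairs $(W,l)$, where $W$ is a c.e.\ set of strings. At stage $k$ we have a length $\ell_k\geq k$ and, for each $\alpha\in2^{\ell_k}$, a string $G(\alpha)$ of length at most $\ell_k$. This determines strings $G_l(\alpha)$ of the same length.

An \emph{attempt} for $e=(W,l)$ has a string $\sigma$, a clopen set $T\subseteq2^\omega$ of \emph{sponsors}, a budget $\theta=2^{-e-3}\mu(T)$, and a set $F$ of strings $\alpha$ with $G_l(\alpha)=\sigma$. While the attempt is open, the strings in $F$ are \emph{frozen}. Strings may also be declared \emph{$e$-satisfied}. The \emph{state} of $\alpha$ during stage $k+1$ consists of $G(\alpha)$, $\alpha\restr|G(\alpha)|$, and the set of $e\leq k$ for which $\alpha$ is $e$-satisfied.

\step{Construction}
Start with $\ell_0=0$. During stage $k+1$ we shall have $|G(\alpha)|\leq\ell_k+1$, so the number of states is bounded in advance. Choose $\zeta_k$, decreasing in $k$, whose product with $k+1$ times this bound is at most $2^{-k}$. Find $\ell_{k+1}>\ell_k$, $S$ and $\nu$ as above for $\zeta_k$. Strings of length $\ell_{k+1}$ inherit all data from their initial segments. Then do the following.
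\begin{enumerate}
\item Consider each open attempt. If its $\sigma$ has an extension of length at most $k$ in $W[k]$, extend $G(\alpha)$ for $\alpha\in F$ so that $G_l(\alpha)$ is this extension. Declare these $\alpha$ to be $e$-satisfied, and close the attempt. Otherwise, if $\nu(F)>\theta$, remove strings from $F$ one at a time until $\nu(F)\leq\theta$.
\item Append $0$ to $G(\alpha)$ for each $\alpha$ which is not frozen. Say that $X\in S$ is \emph{running} at this stage if $\Phi^X$ extends such an $\alpha$.
\item Consider each $e\leq k$ and each state which is not $e$-satisfied. Let $T$ be the set of running $X$ whose string has this state, and which sponsor no open attempt for $e$. If $T\neq\emptyset$, open an attempt with sponsors $T$. Choose $F$ among the strings in this state which are not frozen, with $\theta-\zeta_k\leq\nu(F)\leq\theta$.
\end{enumerate}
The sets in step (3) can be chosen disjoint, because the budgets for one state total at most a quarter of its running mass.

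\step{Verification}
The sponsors of the open attempts for a given $e$ are disjoint, so the budgets of all open attempts total at most $1/4$. At each stage the running $X$ therefore have measure above $0.65$. So the set $E'$ of those $X\in E$ which are running infinitely often has positive measure. For $X\in E'$ and $A=\Phi^X$, the set $G=\bigcup_kG(A\restr\ell_k)$ is total and computable from $A$.

Fix $e=(W,l)$. For an attempt for $e$ which is opened at stage $k+1$ and later closed, consider its set $F$ when it was last chosen or reduced. The set of $X$ such that $\Phi^X$ extends a string in this $F$ has measure at least $\theta-\zeta_k$. These sets are disjoint for different attempts, since open attempts have disjoint frozen sets, and $e$-satisfied strings are never frozen for $e$ again. So the budgets of the closed attempts for $e$ have a finite sum. Hence almost every $X$ sponsors only finitely many of them.

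Suppose that $X\in E'$, and that $G_l$ has no initial segment in $W$ although each of its initial segments has an extension in $W$. Then $A$ is never $e$-satisfied, and every attempt for $e$ which $X$ sponsors is eventually closed. So $X$ sponsors infinitely many. Hence, for almost every $X\in E'$, all the $G_l$ are 1-generic. This contradicts the choice of $E$.
\end{proof}

\begin{thm}\label{extr}
For almost every $\mathbf r$, every embedding of $L$ into $\D{r}$ extends to every separated $M$.
\end{thm}
\begin{proof}
Let $\mathbf r$ satisfy Lemma \ref{many}, and choose $A_d\in\mathbf a_d$. We treat the non-zero $c\in L$ one at a time, in a linear order extending that of $L$. Suppose that there are $N>0$ new elements $x$ with $c(x)=c$. Let $\mathbf b_1,\dots,\mathbf b_m$ be the non-zero degrees in the range of the map so far.

Each $A_d$ with $d\not\geq c$ computes at most one of the sets which Lemma \ref{many} gives for $A_c$. So there is a 1-generic $H\leq_TA_c$ which none of them computes. We divide $H$ into shares as in \cite{Sha}. Take a large finite field, regard $H$ as a 1-generic sequence of polynomials of degree less than $2N$, and let $H_t$ be the sequence of their values at $t$. The join of any $2N$ of the $H_t$ is 1-generic and computes $H$.

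Each $A_d$ with $d\not\geq c$ therefore computes fewer than $2N$ of the $H_t$. Discard these, and form $m+1$ disjoint groups of size $N$ from the rest. The joins of any two groups form a minimal pair, so the join of some group is above no $\mathbf b_j$. Index its members as $Z_x$, for the new $x$ with $c(x)=c$. Map $x$ to the degree of the join of the $Z_y$ with $y\leq x$ and $y$ new.

As in Theorem \ref{extg}, these images are correctly ordered among themselves and with respect to $L$. They are not above the image of an earlier new element $y$, by the choice of the group. They are not below it, since it is below $\mathbf a_{c(y)}$ and $c(y)\not\geq c$. As $M$ is separated, this is what is required.
\end{proof}

\section{The typical lower cone}
\begin{proof}[Proof of Theorem \ref{main}]
Suppose that the condition on lattices holds, and let $\bar{\mathbf x}$ be $m$ degrees in the cone. Their joins, together with $\mathbf0$ and the top, form a lattice $L$ with at most $2^m+1$ elements. The inclusion is an embedding. By Theorem \ref{extg} or Theorem \ref{extr} it extends to the partial order supplied by the condition, and this gives witnesses for $\bar y$.

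Conversely, suppose that the sentence holds in the cone, and let $L$ and $\bar a$ be given. Embed $L$ by Theorem \ref{finalg} or Theorem \ref{finalr}. Let $M$ consist of the image together with witnesses for $\bar y$. A degree above some non-zero $\mathbf a_d$ is in the image, and $c(\mathbf z)$ always exists. So $M$ is admissible. In the case of measure, if $\mathbf0<\mathbf y<\mathbf z$ and $c(\mathbf y)\neq c(\mathbf z)$, then $\mathbf z=\mathbf y\vee\mathbf z$ is in the image. So $M$ is separated.
\end{proof}

In the following corollaries $\mathbf g$ is any 2-generic degree, and $\mathbf r$ ranges over a set of measure 1.

\begin{coro}
The $\forall\exists$ theory of $\D{r}$ is strictly contained in that of $\D{g}$. The two structures satisfy the same existential sentences.
\end{coro}
\begin{proof}
Separated extensions are admissible, and the two notions agree when $|L|=2$. Let $L$ be the chain $0<a<1$. Theorem \ref{finalr} gives (\ref{diff}) in $\D{r}$. The extension by new elements $y<z$, with $c(y)=a$ and $c(z)=1$, is admissible. So (\ref{diff}) fails in $\D{g}$.
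\end{proof}

\begin{coro}
Each of $\mathbf r$ and $\mathbf g$ is a minimal cover of both members of some minimal pair.
\end{coro}
\begin{proof}
Apply Theorems \ref{finalg} and \ref{finalr} to the diamond.
\end{proof}

\begin{coro}\label{three}
The $\forall\exists\forall$ theories of $\D{r}$ and $\D{g}$ are undecidable.
\end{coro}
\begin{proof}
By Schmerl's argument (see \cite{Le,Ni}), no computable set of $\forall\exists\forall$ sentences in the language $\{\leq\}$ contains all the valid ones and only sentences true in all finite lattices. Adding a new least element to a finite lattice and applying Theorem \ref{finalg} or \ref{finalr}, we see that each finite lattice is an interval ending at the top of the cone. So the set of $\forall\exists\forall$ sentences true in all such intervals is not computable. That a given one holds in all such intervals is expressed by an $\forall\exists\forall$ sentence about the cone.
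\end{proof}

The sets whose degrees satisfy Theorems \ref{finalr} and \ref{extr} for all $L$ form an arithmetical class of measure 1. So there is a single $n$ such that Theorem \ref{main}(b) holds for all $n$-random degrees. Our use of density arguments does not identify the least such $n$.

\begin{question}
Does Theorem \ref{main}(b) hold for every 2-random degree?
\end{question}

For the Turing degrees as a whole, the $\forall\exists$ theory remains decidable when the join is added to the language \cite{JS}. Our extension theorems do not control joins.

\begin{question}
Are the $\forall\exists$ theories of $\D{r}$ and $\D{g}$ decidable in the language with join?
\end{question}

\end{document}
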